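\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setenumerate[1]{label={(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DYN}{\mathrm{DYN}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\title{The Optimal Ratio for Mixing Predictors\\ with Bandit Access in Metrical Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
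We study metrical task systems with $\ell$ predictors, of which only one may be queried per step.
The benchmark is the best dynamic combination of the predictors, with no limit on the number of
switches. Antoniadis, Coester, Eli\'a\v{s}, Polak and Simon proved that the randomised competitive
ratio is $\Theta(\ell^2)$ when every predictor is visible, and left the one-query case open. We
give an $O(\ell^2)$-competitive algorithm with one query per step. The optimal ratio is therefore
$\Theta(\ell^2)$ in both models. The bound holds in every metric space, and its additive term is
arbitrarily small.

The result follows from a theorem about a single unreliable predictor. Suppose that each predicted
state agrees with a fixed offline solution with conditional probability at least $\eps$, and is
arbitrary otherwise. We give an algorithm that is $O(1/\eps^2)$-competitive against that solution,
for any number of states, diameter and horizon. The order $1/\eps^2$ is optimal.
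\end{abstract}

\section{Introduction}

In a metrical task system (MTS), an algorithm occupies a state of a metric space $(M,d)$, starting
at $s_0$. Tasks $c_1,\dots,c_T\colon M\to[0,\infty]$ are revealed in order. On seeing $c_t$, the
algorithm chooses a state $s_t$ and pays $d(s_{t-1},s_t)+c_t(s_t)$. The model contains caching,
the $k$-server problem and convex body chasing. With $N$ states, the deterministic competitive ratio
is $2N-1$~\cite{BLS92}, and the randomised ratio on a worst-case metric is
$\Theta(\log^2N)$~\cite{BCLL21,BCR23}. In most applications $N$ is very large or infinite.

Antoniadis, Coester, Eli\'a\v{s}, Polak and Simon~\cite{Mix23} supply the algorithm with $\ell$
predictors. Predictor $j$ suggests a state $\varphi_{j,t}$ at time $t$, and the benchmark is
\[
\DYN=\min\Bigl\{\sum_{t=1}^T\bigl(d(o_{t-1},o_t)+c_t(o_t)\bigr):
o_0=s_0,\ o_t\in\{\varphi_{1,t},\dots,\varphi_{\ell,t}\}\Bigr\}.
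\]
With \emph{full access}, the algorithm sees all $\ell$ suggestions, and they show that the optimal
randomised ratio against $\DYN$ is $\Theta(\ell^2)$. With \emph{bandit access}, it sees one
suggestion of its choice per step. For that model their guarantee requires a benchmark that switches
rarely, relative to its cost divided by the diameter. Early versions of their paper claimed that
the bound against $\DYN$ survives bandit access with a further factor $O(\ell)$. The claim was
withdrawn as incorrect, and the question was left open~\cite[footnote in Section~1.2]{Mix23}. We
know of no earlier bound for this problem that depends on $\ell$ alone.

We show that bandit access loses only a constant factor in the worst case. Our algorithm queries a
uniformly random predictor at every step. It thus sees the state of the best combination with
probability at least $1/\ell$, but is never told which answers are the correct ones. We determine
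the order of the competitive ratio for every prediction sequence of this kind.

\subsection{Results}

\paragraph{Bandit access.}
\begin{theorem}[one query per step; Corollary~\ref{cor:bandit} and
Proposition~\ref{prop:lower}]\label{intro:bandit}
There is an absolute constant $\kappa$ such that, for every metric space, every $\ell\ge1$ and every
$\eta>0$, a randomised algorithm with bandit access to $\ell$ predictors satisfies
\[
\E[\cost]\le\kappa\,\ell^2\,\DYN+\eta
\]
on every input. The optimal ratio against $\DYN$ over all metrical task systems is $\Theta(\ell^2)$.
\end{theorem}

The model of~\cite{Mix23} also reveals the cost paid by the queried predictor in the current step.
We do not use this information. The answer to the query at time $t$ is needed only after task $t$
has been served.

\paragraph{Predictions that are rarely correct.}
Call a random sequence of predicted states \emph{$\eps$-accurate} for a solution $o=(o_t)$ if,
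given the earlier predictions, prediction $t$ equals $o_t$ with probability at least $\eps$. Nothing
is assumed about the size or the distribution of the errors.

\begin{theorem}[$\eps$-accurate predictions; Theorem~\ref{thm:main} and
Proposition~\ref{prop:lower}]\label{intro:accurate}
For every metric space, every $\eps\in(0,1]$ and every $\eta>0$, there is a randomised algorithm with
\[
\E[\cost]\le\frac{\kappa}{\eps^2}\,\cost(o)+\eta
\]
whenever its predictions are $\eps$-accurate for $o$. On some metric spaces every algorithm has ratio
$\Omega(1/\eps^2)$, even if $o$ is promised to be optimal.
\end{theorem}

For example, a predictor that names the optimal state with probability $1/100$ gives a constant
ratio for convex body chasing in every dimension. If the predicted state is a server configuration,
the same holds for the $k$-server problem with every $k$. Both algorithms can be made robust at a
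constant loss (Corollary~\ref{cor:robust}). The upper bounds are the contribution of this paper.
The lower bounds are short consequences of~\cite{BCR23}, and the one for $\DYN$ is already
in~\cite{Mix23}.

\subsection{Techniques}

\paragraph{Short lists that sometimes fail.}
We cut time into blocks of $L=\Theta(1/\eps^2)$ steps and compress the predictions of a block into
a list of $O(1/\eps)$ states. Except with probability $e^{-\Omega(1/\eps)}$, one listed state is
close to $o$. If no list failed, the problem would resemble layered graph traversal of width
$n=\Theta(1/\eps)$, whose ratio is $\Theta(n^2)$. Two obstacles remain. Holding a state fixed for a
whole block can multiply its service cost by $L$, so a direct reduction gives ratio $Ln^2$. Also,
a long input has arbitrarily many failed lists, and each can make the algorithm discard the only
useful state.

\paragraph{A tree rule with three guarantees.}
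We store the candidate states at the leaves of a growing binary tree. At each branching, the
probability is divided according to the ratio of two recursively defined soft minima. Let $m$ be
the final minimum depth of a leaf. The growth weighted by probability is $O(m)$, and the movement
cost is $O(n^2m)$. The block length multiplies only the first quantity, so the total is
$O((L+n^2)m)$. The third guarantee is that the \emph{unweighted} growth of leaves while they have
positive probability is at most $25^nm$.

\paragraph{Paying for failed lists.}
In each block we cap the growth of all leaves at a value $G$, chosen so that the leaves of positive
probability are fully charged. This value is determined before the predictions of the block are
read. Candidates are admitted and discarded at random, at rates that make the loss from a failed
list $O(n^2G)$ on average over the blocks. The expected loss from all failures is then at most
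$e^{-\eps L/8}\cdot O(n^2)\cdot25^n\,\E[m]$. For a suitable $L=O(n/\eps)$ this is at most
$\E[m]/2$, and it can be absorbed in the bound on $\E[m]$.

\subsection{Related work}

Methods for competing with the best fixed member of a family of online algorithms appear
in~\cite{ABM93,FFKRRV98,BB00}, and were applied to state predictions in~\cite{ACEPS23}. Layered graph
traversal was introduced in~\cite{PY91} and is equivalent to chasing small sets~\cite{FFKRRV98}.
For width $n$, its randomised ratio is $\Theta(n^2)$~\cite{BCR22,BCR23} and its deterministic ratio
is $\Theta(2^n)$~\cite{FFKRRV98,CT26}. The full-access bound of~\cite{Mix23} is a reduction to this
problem.

Under bandit access, Antoniadis et al.~\cite{Mix23} obtain ratios close to $1$ against combinations
with few switches. Co\c{s}a and Eli\'a\v{s}~\cite{CE25} drop the reported costs and prove regret
$\tilde O(s^{1/3}H^{2/3})$ against the cost $H$ of the best combination with $s\ge1$ switches, for
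constant diameter and $\ell$. Task systems with limited advice or infrequent predictions are studied
in~\cite{EFKR11,SE24}.

Gupta, Panigrahi, Subercaseaux and Sun~\cite{GPSS22} introduced $\eps$-accurate predictions. With
predictions adapted to each problem, they obtain ratio $O(\log(1/\eps))$ for caching and $O(1/\eps)$
for covering problems. Related models of randomly corrupted advice have been applied to task systems
on the uniform metric~\cite{EGPS23,DEGPS26}. Theorem~\ref{intro:accurate} concerns state predictions
on arbitrary metrics, and does not subsume these results.

\paragraph{Comparison with prior work.}
Our tree operations are those of the evolving tree game of Bubeck, Coester and Rabani~\cite{BCR22},
who proved an $O(n^2)$ bound on its total cost by mirror descent. We need the two further guarantees
described above, so we analyse a different rule. Its potential is the minimum of a power energy over
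unit flows, and Cosson and Massouli\'e~\cite{CM26} use an energy of this form for collective tree
exploration. Diameter-free combiners for two algorithms are given by Christianson, Shen and
Wierman~\cite{CSW23} and by Ali~\cite{Ali26}. The latter takes the mixing probability to be a
function of the cost ratio, charges a switch the sum of the two costs, and uses homogeneous
potentials. We apply that technique at every branching.

The short lists are a simple form of list-decodable estimation~\cite{CSV17}, built by the greedy
construction of density nets~\cite{CDG06}. The update of the candidates uses farthest-first
traversal~\cite{Gon85}. Its distance-dependent coin tosses are in the style of the harmonic
algorithm~\cite{RS94} and of Meyerson's facility location rule~\cite{Mey01}. We prove every property
of these constructions that we use.

\subsection{Organisation}

Section~\ref{sec:prelim} gives the model and Section~\ref{sec:lower} the lower bound.
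Section~\ref{sec:two} defines the rule for two branches, and Section~\ref{sec:trees} extends it to
trees. Section~\ref{sec:algorithm} describes the algorithm, which is analysed in
Section~\ref{sec:analysis}. Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
The space $M$ may be infinite and unbounded. Each task is fully visible on arrival and is finite at
some state. A \emph{solution} is a sequence $o_0=s_0,o_1,\dots,o_T$ of states, with
$\cost(o)=\sum_t(d(o_{t-1},o_t)+c_t(o_t))$, and $\OPT$ is the optimal cost. The adversary is
oblivious: the tasks and the suggestions $\varphi_{j,t}$ are fixed in advance. An algorithm has ratio
$r$ against a benchmark if its expected cost is at most $r$ times the benchmark, plus a constant
independent of the input. The horizon $T$ is unknown to the algorithm.

\begin{definition}[$\eps$-accurate predictions]\label{def:accurate}
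Fix the tasks and a solution $o$. A random sequence $(p_1,\dots,p_T)$ of states, taking finitely many
values and independent of the algorithm's coins, is \emph{$\eps$-accurate for $o$} if
\[
\Pr(p_t=o_t\mid p_1,\dots,p_{t-1})\ge\eps\qquad\text{for every }t.
\]
\end{definition}

The law of the predictions may depend on the entire input. The finiteness condition is automatic
for finite $M$ and for samples from $\ell$ predictors. It makes every expectation below a finite sum.

Define the \emph{excursion cost} of task $t$ by
\[
\hat c_t(z)=\inf_{y\in M}\bigl(2d(z,y)+c_t(y)\bigr).
\]
This function is finite, nonnegative and $2$-Lipschitz. For finitely supported distributions
$\mu,\nu$ on $M$, let $\W(\mu,\nu)$ be the least expected distance in a coupling. By
Kantorovich--Rubinstein duality, it is the supremum of $\int\psi\,d\mu-\int\psi\,d\nu$ over
$1$-Lipschitz functions $\psi$.

\begin{lemma}[rounding]\label{lem:round}
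Suppose that an online procedure produces finitely supported distributions $\mu^1,\mu^2,\dots$,
where $\mu^1$ is the point mass at $s_0$ and $\mu^t$ is available when task $t$ arrives. For every
$\xi>0$ there is an online algorithm whose expected cost, given these distributions, is at most
\[
\sum_{t=1}^T\int\hat c_t\,d\mu^t+\sum_{t=1}^{T-1}\W(\mu^t,\mu^{t+1})+\xi .
\]
\end{lemma}

\begin{proof}
Put $z_1=s_0$. Using separate coins, draw $z_{t+1}$ given $z_t$ from an optimal coupling of $\mu^t$
and $\mu^{t+1}$. Then $z_t$ has law $\mu^t$. Serve task $t$ at a state $s_t$ with
$2d(z_t,s_t)+c_t(s_t)\le\hat c_t(z_t)+2^{-t}\xi$. The bound follows from
$d(s_t,s_{t+1})\le d(s_t,z_t)+d(z_t,z_{t+1})+d(z_{t+1},s_{t+1})$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In \emph{chasing sets of size $\ell$}, task $t$ is zero on a nonempty set $S_t$ of at most $\ell$
states and infinite elsewhere. Bubeck, Coester and Rabani~\cite{BCR23} proved the following. There
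is a constant $\kappa_0>0$ such that, for every $\ell$, on some metric space every randomised
algorithm for chasing sets of size $\ell$ has ratio at least $\kappa_0\ell^2$ against $\OPT$.

\begin{proposition}[quadratic lower bounds]\label{prop:lower}
For every $\ell$, on some metric space every algorithm with bandit access to $\ell$ predictors has
ratio at least $\kappa_0\ell^2$ against $\DYN$. For every $\eps\in(0,1]$, on some metric space every
algorithm given predictions that are $\eps$-accurate for an optimal solution has ratio at least
$\kappa_0/(4\eps^2)$.
\end{proposition}

\begin{proof}
A set-chasing algorithm can simulate $\ell$ predictors whose suggestions enumerate $S_t$. Then
$\DYN=\OPT$, which gives the first claim, as in~\cite[Theorem~1.3]{Mix23}. For the second, take
$\ell=\lfloor1/\eps\rfloor\ge1/(2\eps)$. A set-chasing algorithm can draw $p_t$ uniformly from $S_t$,
independently for each $t$. Every optimal solution has $o_t\in S_t$, so these predictions are
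$\eps$-accurate for it.
\end{proof}

\section{Two branches}\label{sec:two}

Fix an integer $n\ge2$, and put $\beta=2^{1/n}$ and $\theta=2^{-n-1}$. For $A,B>0$ define
\[
f(A,B)=(A^{-n}+B^{-n})^{-1/n},\qquad
\rho(A,B)=\frac{B^{n+1}}{A^{n+1}+B^{n+1}},
\]
\[
q(A,B)=\min\Bigl\{1,\max\Bigl\{0,\frac{\rho(A,B)-\theta}{1-2\theta}\Bigr\}\Bigr\}.
\]
Here $f$ is the joint value of two branches with values $A$ and $B$, and $q(A,B)$ is the probability
of taking the first. The function $f$ is smooth, symmetric, homogeneous of degree one and increasing
in each argument. It satisfies
\begin{equation}\label{eq:softmin}
\min\{A,B\}/\beta\le f(A,B)\le\min\{A,B\},\qquad \lim_{A\to\infty}f(A,B)=B.
\end{equation}
Write $f_1$ for its derivative in the first argument.

\begin{lemma}[two-branch rule]\label{lem:two}
\leavevmode
\begin{enumerate}
\item $q(A,B)+q(B,A)=1$. Also, $q(A,B)$ is nonincreasing in $A$ and is zero when $A\ge2B$.
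\item $q(A,B)\le\beta^2f_1(A,B)$.
\item If $A(s)$ and $B(s)$ are positive, nondecreasing and Lipschitz, then for almost every $s$,
\[
(A+B)\Bigl|\frac{d}{ds}q(A,B)\Bigr|
\le2\beta^2(n+1)\bigl(f_1(A,B)A'+f_1(B,A)B'\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho(A,B)$. Part (a) holds because $\rho(B,A)=1-\rho$, because $\rho$ decreases in $A$,
and because $\rho\le1/(1+2^{n+1})<\theta$ when $A\ge2B$.

Bernoulli's inequality gives $(1-2\theta)^n\ge1-n2^{-n}\ge1/2$, so $1/(1-2\theta)\le\beta$. Thus
$q\le\beta\rho$, and $q$ is a $\beta$-Lipschitz function of $\rho$. With $\gamma=B^n/(A^n+B^n)$,
differentiation gives $f_1(A,B)=\gamma^{1+1/n}$ and $f_1(B,A)=(1-\gamma)^{1+1/n}$. By convexity their
sum is at least $1/\beta$. Hence
\begin{equation}\label{eq:rho}
\rho=\frac{f_1(A,B)}{f_1(A,B)+f_1(B,A)}\le\beta f_1(A,B),\qquad 1-\rho\le\beta f_1(B,A),
\end{equation}
which proves (b).

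For (c), we have $\rho'=(n+1)\rho(1-\rho)(B'/B-A'/A)$. Moreover,
\[
(1-\rho)\frac{A+B}{A}=\frac{A^{n+1}+A^nB}{A^{n+1}+B^{n+1}}\le2,
\]
and symmetrically $\rho(A+B)/B\le2$. Therefore $(A+B)|\rho'|\le2(n+1)(\rho A'+(1-\rho)B')$. Apply
$|q'|\le\beta|\rho'|$ and \eqref{eq:rho}.
\end{proof}

\section{Evolving trees}\label{sec:trees}

A \emph{labelled tree} has a root with exactly one child, called the \emph{top}. Every node other
than the root has zero or two children, and there are at most $n$ leaves. Each node $v$ has a label
$\lambda(v)\in M$. If $v$ is not the root, the edge to its parent has a length $w_v>0$, which is at
least the distance between the labels of its ends. The \emph{depth} of a leaf is the total length of
its path from the root.

For a leaf $v$, put $m_v=\Phi_v=R_v=w_v$ and let $\mu_v$ be the point mass at $\lambda(v)$. For a node
$v$ with children $a,b$, put $q_a=q(\Phi_a,\Phi_b)$, $q_b=1-q_a$, and
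\begin{align*}
m_v&=w_v+\min\{m_a,m_b\}, & \Phi_v&=w_v+f(\Phi_a,\Phi_b),\\
R_v&=w_v+\frac{R_aR_b}{R_a+R_b}, & \mu_v&=q_a\mu_a+q_b\mu_b.
\end{align*}
Symbols without a subscript refer to the top. Thus $m$ is the minimum depth of a leaf, $R$ is the
effective resistance between the root and the leaves, and $\mu$ is the distribution that the
algorithm will use. Let $x_v$ be the product of the $q_a$ over the nodes $a$ on the path from the top
to $v$, excluding the top. Then $\mu$ is obtained by placing mass $x_v$ at the label of each leaf
$v$. This path has at most $n-1$ nodes other than the top, since their siblings have disjoint
subtrees, none of which contains a leaf below $v$.

Let $n_v$ be the number of leaves in the subtree of $v$. Then
\begin{equation}\label{eq:compare}
m_v/2\le\Phi_v\le m_v,\qquad m_v/n_v\le R_v\le m_v.
\end{equation}
The first pair follows from \eqref{eq:softmin}, which loses a factor $\beta$ at each of at most $n-1$
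levels. The second follows by induction, using
$1/R_a+1/R_b\le(n_a+n_b)/\min\{m_a,m_b\}$ for the lower bound.

A \emph{growth} changes the lengths of the leaf edges along nondecreasing, continuous, piecewise
linear functions of a parameter $s$ in a compact interval. All the numbers above are then Lipschitz
in $s$, and every $\Phi_v$ and $R_v$ is nondecreasing.

\begin{lemma}[three bounds for growth]\label{lem:growth}
At almost every $s$ during a growth:
\begin{enumerate}
\item $\sum_{v\text{ leaf}}x_vw_v'\le4\Phi'$;
\item $\bigl|\sum_{v\text{ leaf}}x_v'\,\psi(\lambda(v))\bigr|\le32(n^2-1)\Phi'$ for all $1$-Lipschitz
functions $\psi$ on $M$;
\item $\sum_{v\text{ leaf}:\,x_v>0}w_v'\le25^nR'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Weighted growth.} For a node $a$ with sibling $b$, put $\phi_a=f_1(\Phi_a,\Phi_b)$. By the chain
rule, $g_v:=\partial\Phi/\partial w_v$ is the product of the $\phi_a$ over the path that defines
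$x_v$. Lemma~\ref{lem:two}(b) gives $q_a\le\beta^2\phi_a$, and $\beta^{2(n-1)}\le4$. Hence
$x_v\le4g_v$. Since $\Phi'=\sum_{v\text{ leaf}}g_vw_v'$, this proves (a). The same product estimate
shows that
\begin{equation}\label{eq:child}
x_v\,\beta^2\phi_a\le4g_a\qquad\text{if $a$ is one of the two children of $v$.}
\end{equation}

\emph{Movement.} Let $v$ have children $a,b$. Walk from $v$ to $a$, and continue down to a leaf using
the probabilities $q$. By the product estimate within the subtree of $a$, the walk visits a node $u$
of that subtree with probability at most $4\,\partial\Phi_a/\partial w_u$. Its expected length is
therefore at most
\[
4\sum_uw_u\frac{\partial\Phi_a}{\partial w_u}=4\Phi_a,
\]
by Euler's identity for homogeneous functions. Put $\bar\psi_u=\int\psi\,d\mu_u$. Edge lengths
dominate label distances, so $|\bar\psi_a-\psi(\lambda(v))|\le4\Phi_a$. The same holds for $b$, and
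thus $|\bar\psi_a-\bar\psi_b|\le4(\Phi_a+\Phi_b)$.

We have $\bar\psi_v'=q_a\bar\psi_a'+q_b\bar\psi_b'+q_a'(\bar\psi_a-\bar\psi_b)$, and the derivative is
zero at a leaf. Unrolling from the top gives a sum over the nodes $v$ with two children $a,b$:
\begin{align*}
\Bigl|\sum_{u\text{ leaf}}x_u'\psi(\lambda(u))\Bigr|
&=\Bigl|\sum_vx_vq_a'(\bar\psi_a-\bar\psi_b)\Bigr|
\le8(n+1)\sum_vx_v\beta^2(\phi_a\Phi_a'+\phi_b\Phi_b')\\
&\le32(n+1)\sum_v(g_a\Phi_a'+g_b\Phi_b').
\end{align*}
The two inequalities use Lemma~\ref{lem:two}(c) and \eqref{eq:child}. By the chain rule, $g_a\Phi_a'$
is the sum of $g_uw_u'$ over the leaves $u$ in the subtree of $a$. Each leaf is counted at most $n-1$
times, so the last sum is at most $(n-1)\Phi'$. This proves (b).

\emph{Unweighted growth.} Let $v$ be a leaf with $x_v>0$. For each node $a$ on its path with a sibling
$b$, we have $q_a>0$ and hence $\Phi_a<2\Phi_b$. By \eqref{eq:compare},
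\[
R_a\le m_a\le2\Phi_a<4\Phi_b\le4m_b\le4n_bR_b.
\]
Taking products along the path,
\[
\frac{\partial R}{\partial w_v}=\prod\Bigl(\frac{R_b}{R_a+R_b}\Bigr)^2
\ge\prod(1+4n_b)^{-2}\ge\prod25^{-n_b}\ge25^{-n}.
\]
Here we used $1+4j\le5^j$ and the disjointness of the sibling subtrees. All partial derivatives of $R$
are nonnegative, so (c) follows.
\end{proof}

We use three further operations. A \emph{shift} of a leaf $v$ to a state $y$ increases $w_v$ by
$d(\lambda(v),y)$ and then changes the label to $y$. A \emph{fork} of length $h>0$ gives a leaf two
children, both with its label and with edges of length $h$; it is allowed when there are fewer than
$n$ leaves. A \emph{deletion} removes a leaf other than the top and suppresses its parent, adding the
lengths of the two edges that are merged. Each operation yields a labelled tree. We write $\Delta$ for
the change in a quantity.

\begin{lemma}[cost of an operation]\label{lem:operations}
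Under a growth, shift, fork or deletion, $\Delta\Phi\ge0$, $\Delta R\ge0$, and
\[
\W(\mu_{\mathrm{old}},\mu_{\mathrm{new}})\le32n^2\,\Delta\Phi.
\]
\end{lemma}

\begin{proof}
For a growth, integrate Lemma~\ref{lem:growth}(b) and use duality. This gives the factor $32(n^2-1)$.

A shift is a growth of one leaf $v$ by an amount $\delta$, followed by a change of label over distance
$\delta$. During the growth $x_v$ is nonincreasing, by Lemma~\ref{lem:two}(a). The change of label
costs at most $\delta$ times the final value of $x_v$, which is at most
$\int x_v\,dw_v\le4\Delta\Phi$ by Lemma~\ref{lem:growth}(a).

A fork at $v$ leaves $\mu_v$ unchanged, adds $h/\beta$ to $\Phi_v$, and adds $h/2$ to $R_v$. Its effect
on $\Phi$ and $\mu$ is therefore that of growing $v$ by $h/\beta$.

To delete a leaf $a$ with parent $v$ and sibling $b$, let $w_a$ tend to infinity. Then
$\Phi_v\to w_v+\Phi_b$, $R_v\to w_v+R_b$ and $\mu_v\to\mu_b$. These are the values at the merged edge.
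By continuity, $\Phi$, $R$ and $\mu$ converge to their values after the deletion, and the bounds for
growth pass to the limit.
\end{proof}

\paragraph{Charging a task.}
Fix an integer $L\ge1$. To \emph{charge} task $t$, consider the growth in which each leaf $v$ has
gained length $\min\{s,\hat c_t(\lambda(v))/L\}$ at parameter $s$. Put
\[
H(s)=\sum_{v\text{ leaf}}x_v(s)\,\max\{0,\hat c_t(\lambda(v))-Ls\},
\]
and stop at the least $s\ge0$ with $H(s)=0$. Call this value $\sigma_t$. It exists because $H$ is
continuous and vanishes for large $s$.

\begin{lemma}[cost of a task]\label{lem:task}
Let $\mu^t$ be the distribution just before task $t$ is charged. During the charge,
\[
\int\hat c_t\,d\mu^t\le(4L+64n^2)\,\Delta\Phi,\qquad \sigma_t\le25^n\,\Delta R.
\]
\end{lemma}

\begin{proof}
The function $\psi_s=\max\{0,\hat c_t-Ls\}$ is $2$-Lipschitz on $M$. For almost every $s$, parts (a)
and (b) of Lemma~\ref{lem:growth} give
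\[
-H'(s)=L\sum_{v\text{ leaf}}x_vw_v'-\sum_{v\text{ leaf}}x_v'\psi_s(\lambda(v))\le(4L+64n^2)\Phi'.
\]
Integrate, using $H(0)=\int\hat c_t\,d\mu^t$ and $H(\sigma_t)=0$. For $s<\sigma_t$ we have $H(s)>0$, so
some leaf of positive probability is growing at unit rate. The second bound follows from
Lemma~\ref{lem:growth}(c).
\end{proof}

\begin{lemma}[replacing the leaves]\label{lem:replace}
Suppose that the leaves have distinct labels forming a set $C$, and that the leaf labelled $u$ has
depth $D(u)$. Let $C'\subseteq M$ be nonempty with $|C|+|C'|\le n$, and let $\zeta>0$. A sequence of
forks, shifts and deletions produces a tree whose leaves have distinct labels forming $C'$, with depths
\[
D'(y)\le\min_{u\in C}\bigl(D(u)+d(u,y)\bigr)+\zeta\qquad(y\in C').
\]
\end{lemma}

\begin{proof}
For each $y\in C'$ in turn, choose a minimising $u$ and fork the leaf that represents $u$, with length
$\zeta/n$. One child continues to represent $u$, and the other is shifted to $y$. Finally delete the
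representatives of the states in $C$. There are never more than $|C|+|C'|$ leaves, each path gains at
most $n$ fork edges, and a deletion preserves the depths of the other leaves.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Given $\eps\in(0,1]$ and a tolerance $\xi>0$, put
\begin{equation}\label{eq:parameters}
J=\lceil2/\eps\rceil,\qquad K=3J+1,\qquad n=2K,\qquad L=\lceil32n/\eps\rceil,\qquad
\xi_i=2^{-i-1}\xi\quad(i\ge0).
\end{equation}
Then $14\le n\le20/\eps$ and $L\le641/\eps^2$. Block $i\ge1$ is the set of times
$I_i=\{(i-1)L+1,\dots,iL\}$. All ties below are broken by a fixed rule.

\paragraph{The list of a block.}
Let $h=\lceil\eps L/2\rceil$. For $t\in I_i$, let $N_t$ consist of the $h$ indices $t'\in I_i$ with the
smallest values of $d(p_t,p_{t'})$, and let $\alpha_t$ be the largest of these $h$ values. Scan $I_i$ in
order of nondecreasing $\alpha_t$. Select $t$ if $N_t$ is disjoint from the sets of all indices selected
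earlier. The list $Q_i$ consists of the states $p_t$ with $t$ selected. By disjointness,
$1\le|Q_i|\le L/h\le J$.

\paragraph{The algorithm.}
The algorithm $\Alg_\eps$ maintains a labelled tree. After block $i$, its leaves have distinct labels
forming a set $C_i$ of at most $K$ \emph{candidates}, with depths $D_i(u)$. The initial tree is one edge
of length $\xi_0$ with both ends labelled $s_0$.

During block $i$, each task is charged as in Section~\ref{sec:trees}. Put
\[
G_i=\sum_{t\in I_i}\sigma_t .
\]
At the end of the block, the algorithm computes $Q_i$ and performs the following update with fresh
coins.
\begin{enumerate}\itemsep2pt
\item \emph{Protect.} For each $r\in Q_i$, choose $u_r\in C_{i-1}$ minimising $D_{i-1}(u)+3d(u,r)$. Let
$U=\{u_r:r\in Q_i\}$.
\item \emph{Prune.} If $|C_{i-1}|\le J+1$, put $Z'=C_{i-1}$ and $\Gamma_i=0$. Otherwise choose a set $Z$
of $J+1$ states of $C_{i-1}$, starting with any one and repeatedly adding a state farthest from those
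already chosen. This choice depends on $C_{i-1}$ alone. Put
\[
\Gamma_i=\max_{u\in C_{i-1}}d(u,Z),\qquad \delta_z=d(z,Z\setminus\{z\})\quad(z\in Z).
\]
Choose $z^*\in Z$ with $d(z^*,U)\ge\delta_{z^*}/2$. With probability $\Gamma_i/\delta_{z^*}$ put
$Z'=Z\setminus\{z^*\}$, and otherwise put $Z'=Z$.
\item \emph{Admit.} Admit each $r\in Q_i$ with probability $\min\{1,G_i/d(u_r,r)\}$, read as $1$ if
$r=u_r$. Let $Y$ be the set of admitted states.
\item \emph{Replace.} Put $C_i=Z'\cup U\cup Y$, and apply Lemma~\ref{lem:replace} with $C'=C_i$ and
$\zeta=\xi_i$.
\end{enumerate}
The tasks are served by applying Lemma~\ref{lem:round} to the distributions $\mu^t$. The tree does not
depend on the coins used for this rounding.

The update is well defined. In step (b), each state added to $Z$ is at distance at least $\Gamma_i$
from the earlier ones, so $\delta_z\ge\Gamma_i$ for all $z\in Z$. The $J+1$ open balls with centres
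$z\in Z$ and radii $\delta_z/2$ are disjoint. Since $|U|\le J$, one of them misses $U$, so $z^*$ exists.
Finally, $1\le|C_i|\le(J+1)+J+J=K$, and hence $|C_{i-1}|+|C_i|\le n$.

\section{Competitive analysis}\label{sec:analysis}

Fix the tasks, a solution $o$ of finite cost, and predictions that are $\eps$-accurate for $o$. We may
assume that $T=BL$ for an integer $B$. Otherwise append zero tasks, during which the solution stays at
$o_T$ and the predictions are correct. This changes neither $\cost(o)$ nor the algorithm's earlier
moves. Let
\[
O_i=\sum_{t\in I_i}\bigl(d(o_{t-1},o_t)+c_t(o_t)\bigr),\qquad
m^*=\min_{u\in C_B}D_B(u).
\]
Let $\F_i$ be generated by the predictions and update coins of the first $i$ blocks. Write $\E_i$ for
expectation over the update coins of block $i$, given $\F_{i-1}$ and the predictions of block $i$.

The tasks are fixed, and charging them does not use the current predictions. Consequently,
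\begin{equation}\label{eq:predictable}
G_i\text{ and }\Gamma_i\text{ are determined by }\F_{i-1}.
\end{equation}
Neither $\Phi$ nor $R$ ever decreases, and both end at most at $m^*$ by \eqref{eq:compare}.
Lemmas~\ref{lem:round}, \ref{lem:operations} and~\ref{lem:task} therefore give
\begin{equation}\label{eq:totals}
\E[\cost(\Alg_\eps)]\le(4L+96n^2)\,\E[m^*]+\xi,
\qquad
\sum_{i=1}^BG_i\le25^nm^*.
\end{equation}
It remains to bound $\E[m^*]$.

\subsection{Good blocks}

Call a block \emph{good} if $p_t=o_t$ for at least $\eps L/2$ of its times, and \emph{bad} otherwise.

\begin{lemma}[quality of the list]\label{lem:list}
Given $\F_{i-1}$, block $i$ is bad with probability at most $50^{-n}$. If it is good, some $r\in Q_i$
satisfies
\[
d(r,o_t)\le3O_i\quad\bigl((i-1)L\le t\le iL\bigr),
\qquad
\frac1L\sum_{t\in I_i}\hat c_t(r)\le7O_i.
\]
\end{lemma}

\begin{proof}
The predictions are independent of the update coins. Given $\F_{i-1}$, the number of correct
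predictions in the block therefore stochastically dominates a binomial variable with parameters $L$
and $\eps$. By the Chernoff bound, the block is bad with probability at most
$e^{-\eps L/8}\le e^{-4n}\le50^{-n}$.

The states $o_{(i-1)L},\dots,o_{iL}$ are within distance $O_i$ of one another. In a good block, choose
$t$ with $p_t=o_t$. At least $h$ predictions are correct, so $\alpha_t\le O_i$. By the selection rule,
some selected $t'$, possibly $t$ itself, has $\alpha_{t'}\le\alpha_t$ and $N_{t'}\cap N_t\ne\emptyset$.
Thus $r=p_{t'}$ is within $2O_i$ of $o_t$, which proves the distance bound. It follows that
$\hat c_j(r)\le6O_i+c_j(o_j)$ for every $j\in I_i$. Averaging gives the last claim.
\end{proof}

\subsection{The cost of pruning}

For a finite nonempty $S\subseteq M$, let
\[
\Pi(S)=\max\sum_{j=2}^{|S|}d\bigl(y_j,\{y_1,\dots,y_{j-1}\}\bigr),
\]
where the maximum is over all orderings $y_1,\dots,y_{|S|}$ of $S$.

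\begin{lemma}[inserting a state]\label{lem:insert}
If $y\notin S$, then $d(y,S)\le\Pi(S\cup\{y\})-\Pi(S)\le|S|\,d(y,S)$.
\end{lemma}

\begin{proof}
For the lower bound, append $y$ to an optimal ordering of $S$. For the upper bound, let $u\in S$ be
nearest to $y$, put $\delta=d(u,y)$, and take an optimal ordering of $S\cup\{y\}$. Its sum has $|S|$
terms. Of the two positions holding $u$ and $y$, delete the later and put $u$ in the earlier. This gives
an ordering of $S$, and the deleted term is at most $\delta$. At the earlier position, the state moves
by at most $\delta$ and its predecessors are unchanged. At every other position, the state is unchanged
and each new predecessor is within $\delta$ of an old one. Each remaining term thus decreases by at
most $\delta$.
\end{proof}

\begin{lemma}[total pruning radius]\label{lem:prune}
$\sum_{i=1}^B\E[\Gamma_i]\le2JK\sum_{i=1}^B\E[G_i]$.
\end{lemma}

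\begin{proof}
We first show that $\E_i[\Pi(Z'\cup U)]\le\Pi(C_{i-1})-\Gamma_i/2$. If $|C_{i-1}|\le J+1$, this is an
equality. Otherwise $\Pi(Z\cup U)\le\Pi(C_{i-1})$, because $\Pi$ is monotone by
Lemma~\ref{lem:insert}. The state $z^*$ is at distance at least $\delta_{z^*}/2$ from
$(Z\setminus\{z^*\})\cup U$. Its removal therefore lowers $\Pi$ by at least $\delta_{z^*}/2$, and this
happens with probability $\Gamma_i/\delta_{z^*}$.

Now insert the admitted states one at a time. Since $u_r\in U$, inserting $r$ raises $\Pi$ by at most
$K\,d(u_r,r)$. By the choice of the admission probability, each $r\in Q_i$ contributes at most $KG_i$ in
expectation. Hence
\[
\E_i[\Pi(C_i)]\le\Pi(C_{i-1})-\Gamma_i/2+JKG_i.
\]
Take expectations and sum, using $\Pi(C_0)=0$ and $\Pi(C_B)\ge0$.
\end{proof}

\subsection{Following the offline solution}

For $y\in M$, define
\[
V_i(y)=\min_{u\in C_i}\bigl(D_i(u)+3d(u,y)\bigr).
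\]
Each $V_i$ is $3$-Lipschitz. Also, $V_0(s_0)=\xi_0$ and $m^*\le V_B(o_T)$.

\begin{lemma}[one update]\label{lem:update}
For every outcome of the predictions in block $i$:
\begin{enumerate}
\item every $y\in M$ satisfies $\E_i[V_i(y)]\le V_{i-1}(y)+G_i+8\Gamma_i+\xi_i$;
\item every $r\in Q_i$ satisfies $\E_i[V_i(r)]\le V_{i-1}(r)+\frac1L\sum_{t\in I_i}\hat c_t(r)+\xi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
While the tasks of the block are charged, the leaf labelled $u\in C_{i-1}$ grows by
\begin{equation}\label{eq:gain}
e(u)=\sum_{t\in I_i}\min\{\sigma_t,\hat c_t(u)/L\}
\le\min\Bigl\{G_i,\ \frac1L\sum_{t\in I_i}\hat c_t(u)\Bigr\}.
\end{equation}
By Lemma~\ref{lem:replace},
\begin{equation}\label{eq:depth}
D_i(z)\le D_{i-1}(u)+e(u)+d(u,z)+\xi_i\qquad(u\in C_{i-1},\ z\in C_i).
\end{equation}

\emph{An arbitrary state.} Let $u$ attain $V_{i-1}(y)$, and let $z\in Z'$ be nearest to $u$. By
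\eqref{eq:gain}, \eqref{eq:depth} and the triangle inequality,
\[
V_i(y)\le D_i(z)+3d(z,y)\le V_{i-1}(y)+G_i+4d(u,Z')+\xi_i.
\]
If $|C_{i-1}|\le J+1$, then $d(u,Z')=0$. Otherwise $d(u,Z)\le\Gamma_i$. Removing $z^*$ adds at most
$\delta_{z^*}$ to this distance and has probability $\Gamma_i/\delta_{z^*}$. In both cases
$\E_i[d(u,Z')]\le2\Gamma_i$, which proves (a).

\emph{A listed state.} Put $u=u_r$ and $\delta=d(u,r)$, so that $V_{i-1}(r)=D_{i-1}(u)+3\delta$. The
state $u$ always belongs to $C_i$, and \eqref{eq:depth} with $z=u$ gives
$V_i(r)\le V_{i-1}(r)+e(u)+\xi_i$. If $r$ is admitted, taking $z=r$ improves this bound by $2\delta$.
The admission probability multiplied by $\delta$ is $\min\{G_i,\delta\}$. Therefore
\[
\E_i[V_i(r)]\le V_{i-1}(r)+e(u)-2\min\{G_i,\delta\}+\xi_i.
\]
Since $\hat c_t(u)\le\hat c_t(r)+2\delta$, inequality \eqref{eq:gain} gives
$e(u)\le2\min\{G_i,\delta\}+\frac1L\sum_{t\in I_i}\hat c_t(r)$. This proves (b).
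\end{proof}

\begin{theorem}[upper bound for $\eps$-accurate predictions]\label{thm:main}
There is an absolute constant $\kappa$ with the following property. For every metric space, every
$\eps\in(0,1]$ and every $\eta>0$, the algorithm $\Alg_\eps$ with tolerance $\xi=\eta\eps^2/\kappa$
satisfies
\[
\E[\cost(\Alg_\eps)]\le\frac{\kappa}{\eps^2}\,\cost(o)+\eta
\]
whenever the predictions are $\eps$-accurate for $o$.
\end{theorem}

\begin{proof}
Put $\Psi_i=V_i(o_{iL})$.

\emph{A good block.} Take $r$ from Lemma~\ref{lem:list}. The Lipschitz bound gives
$\Psi_i\le V_i(r)+9O_i$ and $V_{i-1}(r)\le\Psi_{i-1}+9O_i$. By Lemma~\ref{lem:update}(b),
\[
\E_i[\Psi_i]\le\Psi_{i-1}+25O_i+\xi_i.
\]

\emph{A bad block.} We have $V_{i-1}(o_{iL})\le\Psi_{i-1}+3O_i$. By Lemma~\ref{lem:update}(a),
\[
\E_i[\Psi_i]\le\Psi_{i-1}+3O_i+G_i+8\Gamma_i+\xi_i.
\]

\emph{Summation.} By \eqref{eq:predictable} and Lemma~\ref{lem:list}, the two cases combine to give
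\[
\E[\Psi_i\mid\F_{i-1}]\le\Psi_{i-1}+25O_i+\xi_i+50^{-n}(G_i+8\Gamma_i).
\]
Sum over the blocks, and apply Lemma~\ref{lem:prune} and then the second part of \eqref{eq:totals}:
\begin{align*}
\E[m^*]\le\E[\Psi_B]
&\le25\,\cost(o)+\xi+50^{-n}(1+16JK)\sum_{i=1}^B\E[G_i]\\
&\le25\,\cost(o)+\xi+2^{-n}(1+16JK)\,\E[m^*].
\end{align*}
Since $J\le n/6$, $K=n/2$ and $n\ge14$, we have $1+16JK\le2n^2\le2^{n-1}$. The variable $m^*$ takes
finitely many values, so its expectation is finite and we may rearrange:
\[
\E[m^*]\le50\,\cost(o)+2\xi.
\]
By \eqref{eq:parameters}, $4L+96n^2\le41000/\eps^2$. The first part of \eqref{eq:totals} now proves the
theorem with $\kappa=50\cdot41000$.
\end{proof}

\begin{corollary}[bandit access]\label{cor:bandit}
For every metric space, every $\ell\ge1$ and every $\eta>0$, there is an algorithm with bandit access to
$\ell$ predictors whose expected cost is at most $\kappa\ell^2\,\DYN+\eta$.
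\end{corollary}

\begin{proof}
At each time $t$, query an independent uniformly random predictor $j_t$ and give
$p_t=\varphi_{j_t,t}$ to $\Alg_{1/\ell}$, which uses separate coins. Let $o$ attain $\DYN$. This solution
is fixed by the input, and each $o_t$ is suggested by at least one predictor. The predictions are
therefore $(1/\ell)$-accurate for $o$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[robustness]\label{cor:robust}
Let $\mathcal B$ be any online algorithm for the task system that uses no predictions. There is an
algorithm with bandit access whose expected cost is at most
\[
9\min\bigl\{\kappa\ell^2\,\DYN+\eta,\ \E[\cost(\mathcal B)]\bigr\}.
\]
Likewise, there is an algorithm with a single predictor that pays at most $9\,\E[\cost(\mathcal B)]$ in
expectation for all predictions, and at most $9(\kappa\,\cost(o)/\eps^2+\eta)$ when they are
$\eps$-accurate for $o$.
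\end{corollary}

\begin{proof}
For any two deterministic MTS algorithms, there is an online algorithm that simulates both and pays at
most $9$ times the smaller of their costs on every input~\cite[Section~2.1]{ACEPS23}. Apply this to our
algorithm and $\mathcal B$, for each outcome of the predictions and coins, and take expectations.
Simulating $\mathcal B$ requires no query.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\paragraph{Summary of bounds.}
Corollary~\ref{cor:bandit} and Proposition~\ref{prop:lower} show that the ratio against $\DYN$ under
bandit access is $\Theta(\ell^2)$, as it is under full access. Theorem~\ref{thm:main} and the same
proposition give $\Theta(1/\eps^2)$ for $\eps$-accurate state predictions. The upper bounds hold on every
metric, and the lower bounds on worst-case metrics. We have not tried to optimise $\kappa$.

\paragraph{Open problems.}
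\begin{itemize}\itemsep2pt
\item \emph{Unknown accuracy.} The algorithm $\Alg_\eps$ is given a lower bound on the accuracy. Can one
algorithm have ratio $O(1/\eps^2)$ for all $\eps$ simultaneously?
\item \emph{Adaptive errors.} Definition~\ref{def:accurate} makes the predictions independent of the
algorithm's coins. What is the ratio if incorrect predictions may depend on the states that the
algorithm has visited?
\item \emph{Constants.} Is the optimal ratio under bandit access within a factor $1+o(1)$ of the ratio
under full access as $\ell\to\infty$?
\item \emph{Particular task systems.} What is the optimal dependence on $\eps$ for the line metric, or
for convex body chasing in Euclidean space?
\end{itemize}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ali26} Z.~Ali. The price of near-perfect consistency in online metric matching with
predictions. arXiv:2608.08653, 2026.

\bibitem{Mix23} A.~Antoniadis, C.~Coester, M.~Eli\'a\v{s}, A.~Polak and B.~Simon. Mixing predictions for
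online metric algorithms. In \emph{ICML}, 2023. We refer to the revised version, arXiv:2304.01781.

\bibitem{ACEPS23} A.~Antoniadis, C.~Coester, M.~Eli\'a\v{s}, A.~Polak and B.~Simon. Online metric
algorithms with untrusted predictions. \emph{ACM Trans. Algorithms}, 19(2), 2023. arXiv:2003.02144.

\bibitem{ABM93} Y.~Azar, A.~Z. Broder and M.~S. Manasse. On-line choice of on-line algorithms. In
\emph{SODA}, 1993.

\bibitem{BB00} A.~Blum and C.~Burch. On-line learning and the metrical task system problem.
\emph{Machine Learning}, 39(1), 2000.

\bibitem{BLS92} A.~Borodin, N.~Linial and M.~E. Saks. An optimal on-line algorithm for metrical task
system. \emph{J. ACM}, 39(4), 1992.

\bibitem{BCLL21} S.~Bubeck, M.~B. Cohen, J.~R. Lee and Y.~T. Lee. Metrical task systems on trees via
mirror descent and unfair gluing. \emph{SIAM J. Comput.}, 50(3), 2021.

\bibitem{BCR22} S.~Bubeck, C.~Coester and Y.~Rabani. Shortest paths without a map, but with an entropic
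regularizer. In \emph{FOCS}, 2022. arXiv:2202.04551.

\bibitem{BCR23} S.~Bubeck, C.~Coester and Y.~Rabani. The randomized $k$-server conjecture is false! In
\emph{STOC}, 2023. arXiv:2211.05753.

\bibitem{CDG06} T.-H.~H. Chan, M.~Dinitz and A.~Gupta. Spanners with slack. In \emph{ESA}, 2006.

\bibitem{CSV17} M.~Charikar, J.~Steinhardt and G.~Valiant. Learning from untrusted data. In \emph{STOC},
2017.

\bibitem{CSW23} N.~Christianson, J.~Shen and A.~Wierman. Optimal robustness-consistency tradeoffs for
learning-augmented metrical task systems. In \emph{AISTATS}, 2023.

\bibitem{CT26} C.~Coester and A.~Tudose. Chasing small sets optimally against adaptive adversaries.
arXiv:2605.10927, 2026.

\bibitem{CE25} M.~G. Co\c{s}a and M.~Eli\'a\v{s}. Learning-augmented algorithms for MTS with bandit
access to multiple predictors. arXiv:2506.05479, 2025.

\bibitem{CM26} R.~Cosson and L.~Massouli\'e. Polylogarithmic collective tree exploration.
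arXiv:2609.26789, 2026.

\bibitem{DEGPS26} J.~Dallot, Y.~Emek, Y.~Gil, M.~Pacut and S.~Schmid. Online algorithms with unreliable
guidance. arXiv:2602.20706, 2026.

\bibitem{EFKR11} Y.~Emek, P.~Fraigniaud, A.~Korman and A.~Ros\'en. Online computation with advice.
\emph{Theoret. Comput. Sci.}, 412(24), 2011.

\bibitem{EGPS23} Y.~Emek, Y.~Gil, M.~Pacut and S.~Schmid. Online algorithms with randomly infused advice.
In \emph{ESA}, 2023.

\bibitem{FFKRRV98} A.~Fiat, D.~P. Foster, H.~Karloff, Y.~Rabani, Y.~Ravid and S.~Vishwanathan.
Competitive algorithms for layered graph traversal. \emph{SIAM J. Comput.}, 28(2), 1998.

\bibitem{Gon85} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38, 1985.

\bibitem{GPSS22} A.~Gupta, D.~Panigrahi, B.~Subercaseaux and K.~Sun. Augmenting online algorithms with
$\eps$-accurate predictions. In \emph{NeurIPS}, 2022.

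\bibitem{Mey01} A.~Meyerson. Online facility location. In \emph{FOCS}, 2001.

\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Shortest paths without a map.
\emph{Theoret. Comput. Sci.}, 84(1), 1991.

\bibitem{RS94} P.~Raghavan and M.~Snir. Memory versus randomization in on-line algorithms.
\emph{IBM J. Res. Dev.}, 38(6), 1994.

\bibitem{SE24} K.~A. Sadek and M.~Eli\'a\v{s}. Algorithms for caching and MTS with reduced number of
predictions. arXiv:2404.06280, 2024.

\end{thebibliography}

\end{document}
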